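# Surface free energy of the open XXZ spin-1/2 chain in a magnetic field at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the surface free energy of the XXZ spin-1/2 chain with longitudinal boundary fields and a bulk magnetic field. For every anisotropy, field and positive temperature, we prove that it is given by one factor for each end and a ratio of two Fredholm determinants. This replaces the series of multiple integrals of Kozlowski and Pozsgay, for which a closed substitute was known only at zero bulk field. Nothing is assumed about the Trotter limit or the Bethe roots. For $|\Delta|>1$ and non-zero field, we also prove that the full surface free energy is given by the thermodynamic Bethe Ansatz, with determinants running over all string lengths.

## Introduction

The thermodynamics of an integrable spin chain can be approached in two ways. The thermodynamic Bethe Ansatz (TBA) of Yang and Yang [30] was adapted to Heisenberg chains by Gaudin [7] and Takahashi [24]. It starts from the string hypothesis and produces infinitely many coupled integral equations. The quantum transfer matrix (QTM) method [14] replaces the sum over states by one eigenvalue, which Klümper [13] described by a single non-linear integral equation. Fusion relations connect the two approaches [17]. Takahashi later found a different single equation [25, 26], which we shall use. For the periodic chain at high temperature, the assumptions of the QTM method were proved by Göhmann, Goomanee, Kozlowski and Suzuki [9].

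Less is known about the open chain

$$H=J\sum_{m=1}^{M-1}\big\{\sigma^x_m\sigma^x_{m+1}+\sigma^y_m\sigma^y_{m+1}+\Delta(\sigma^z_m\sigma^z_{m+1}-1)\big\}+Jx_-(1-\sigma_1^z)+Jx_+(1-\sigma^z_M)+\frac h2\sum_{m=1}^M(1-\sigma_m^z).$$

Its free energy has the form $Mf+f_{\rm surf}+o(1)$, and the problem is to compute $f_{\rm surf}$. Early TBA treatments such as [4] missed a ratio of Fredholm determinants. This ratio was found in field theory by Dorey, Fioravanti, Rim and Tateo [5] and explained by Pozsgay [18] and Woynarovich [29]. With infinitely many strings the prescription is delicate: in a related model, Kostov, Serban and Vu [15] met divergences and had to normalize the result.

On the QTM side, Göhmann, Bortz and Frahm [8] wrote $f_{\rm surf}$ as the Trotter limit of an expectation value. Kozlowski and Pozsgay [16] evaluated it with Tsuchiya's determinant [28]. Their formula contains a series of multiple integrals whose convergence is left open. It also rests on assumptions about the exchange of limits, the dominant eigenvalue and the position of the Bethe roots. They asked whether the TBA can give the full surface free energy.

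Pozsgay and Rákos [19] then obtained a closed formula with two Fredholm determinants, under similar assumptions and for boundary fields in any direction. It was recently extended to a boundary impurity [23]. These derivations require the Bethe roots to come in pairs $\pm\lambda$, and hence require $h=0$.

This paper proves two results.

1. For all $\Delta$, $h$, $x_\pm$ and $T>0$, the surface free energy is given by two Fredholm determinants built from the solution of Takahashi's equation (Theorem 3.1). None of the above assumptions is needed.
2. For $|\Delta|>1$ and $h\neq0$, it is given by convergent expressions in the unique positive solution of the Gaudin–Takahashi equations (Theorem 4.1). This answers the question of [16] in that regime.

The known formulae for the bulk free energy come out along the way, and we claim no novelty for them.

At $h\ne0$ the pairing of roots is replaced by a reflection that exchanges the two solutions of Baxter's equation. This selection rule is known for twisted rational chains [10, 6], and norms of other chains have been split into even and odd blocks without pairing in [20]. We combine it with a Cauchy factorization different from that of [16], which has a regular Trotter limit. The passage to strings is an operator version of the Jost–Pais formula [12].

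The paper is organized as follows. Section 1 proves that $f_{\rm surf}$ exists and is analytic, and recalls the algebraic tools. Section 2 computes the overlaps at finite Trotter number. Section 3 removes the Trotter number, and Section 4 derives the TBA form. Section 5 gives the boundary magnetization and two checks. An appendix collects the properties of determinants that we need.

## 1. Preliminary results and the algebraic framework

Throughout, all parameters of $H$ are real unless stated otherwise, and

$$\beta=J/T,\qquad z=e^{-h/T},\qquad s^2=\Delta^2-1,\qquad Z_M=\operatorname{tr}e^{-H/T}.$$

### 1.1 Existence of the surface free energy

Analyticity in one dimension goes back to Araki [2]. We need a version that covers the surface term. We prove it with a continuous-time transfer operator, in the spirit of [1, 27].

**Proposition 1.1.** *There are $\Lambda_0=e^{-f/T}>0$ and $g=e^{-f_{\rm surf}/T}>0$ such that $Z_M\Lambda_0^{-M}\to g$ exponentially fast. Moreover:*

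*(i) One has $g=g_0\,p(x_+)p(x_-)$, with $p(0)=1$ and $p>0$ on $\mathbb R$. The functions $\Lambda_0$, $g_0$ and $p(x)$ are holomorphic for $x\in\mathbb C$ and $(\beta,z,\Delta)$ in a connected complex neighbourhood $\mathcal U$ of $\mathbb R\times(0,\infty)\times\mathbb R$. The convergence is locally uniform there.*

*(ii) For fixed $M\ge2$, one has $Z_M=g\Lambda_0^M+O(\beta^{M-2})$ as $\beta\to0$.*

*Proof —* Choose $\epsilon=\pm1$ so that $b=\epsilon\beta\ge0$, and fix $\alpha>\max(1,|\Delta|)$. If $\epsilon=1$, conjugate $H$ by $\prod_{m\text{ odd}}\sigma^z_m$. Each bond then contributes $\beta\Delta-b\alpha^2+b\sum_{a=1}^4X_a\otimes Y_a$ to $-H/T$, where

$$X_{1,2}=\sigma^\pm,\qquad Y_{1,2}=2\sigma^\mp,\qquad X_{3,4}=\alpha\pm\sigma^z,\qquad Y_{3,4}=\tfrac12(\alpha\mp\epsilon\Delta\sigma^z).$$

Expand the exponential in a Dyson series in the terms $X_a\otimes Y_a$. Every bond then carries a sequence $\omega=((t_1,a_1),\dots,(t_n,a_n))$ with $0<t_1<\dots<t_n<1$; write $|\omega|=n$. The trace factorizes over the sites. It vanishes unless each sequence contains the labels 1 and 2 equally often. Let $\Omega$ be the set of such sequences, with Lebesgue measure in the times. The empty sequence has mass one.

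Let $k(\omega,\omega')$ be the trace of $\operatorname{diag}(1,z)$ times the time-ordered product of the $Y_a$ of $\omega$ and the $X_a$ of $\omega'$. Set $\mathcal T(\omega,\omega')=b^{|\omega|}k(\omega,\omega')$. Then

$$Z_M=e^{(\beta\Delta-b\alpha^2)(M-1)}\int_\Omega \ell_{x_-}(\omega)\,\big(\mathcal T^{M-2}r_{x_+}\big)(\omega)\,d\omega .\tag{1.1}$$

Here $\ell_x$ and $r_x$ are the traces at the end sites, and $r_x$ includes a factor $b^{|\omega|}$. They are entire in $x$. For real $x$ they are non-negative, and positive at $\emptyset$. All these functions grow at most exponentially in $|\omega|$ and $|\omega'|$, while $\int C^{|\omega|}d\omega\le e^{4C}$. Hence $\ell_x,r_x\in L^2(\Omega)$ and $\mathcal T$ is Hilbert–Schmidt, with holomorphic dependence on the parameters.

Suppose $b>0$. Let $n_\omega(t)$ be the number of labels 1 minus the number of labels 2 before time $t$. Then $k\ge0$, and $k(\omega,\omega')>0$ exactly when $n_\omega-n_{\omega'}$ has oscillation at most one.

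If $n_\omega$ is not constant, replace it by $\min(n_\omega,\max n_\omega-1)$. Then slightly delay the remaining upward steps and advance the downward ones. This produces a set of $\omega'$ of positive measure, with smaller oscillation, on which $k(\omega,\omega')$ and $k(\omega',\omega)$ are positive. So every $\omega$ communicates with the atom $\emptyset$ in both directions, and $\mathcal T$ is irreducible.

By Jentzsch's theorem [21, Thm. V.6.6], the spectral radius $\varrho$ of a compact irreducible non-negative kernel is a positive simple eigenvalue, with strictly positive left and right eigenfunctions. Suppose $\mathcal T\psi=\mu\psi$ with $|\mu|=\varrho$ and $\psi\neq0$. Pairing $\mathcal T|\psi|\ge\varrho|\psi|$ with the left eigenfunction gives equality, so $|\psi|>0$. Since $\mathcal T(\emptyset,\emptyset)>0$, equality in the triangle inequality at $\emptyset$ forces $\mu=\varrho$.

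At $b=0$ the operator $\mathcal T$ has rank one and eigenvalue $1+z$. Thus it always has a simple, strictly dominant eigenvalue. Analytic perturbation theory, (1.1) and the symmetry $x_+\leftrightarrow x_-$ now give the convergence and (i). The local extensions agree because they are limits of expressions in the $Z_M$.

Finally, the subdominant part of $\mathcal T$ vanishes at $\beta=0$. This gives (ii). ∎

### 1.2 The quantum transfer matrix

In the algebraic computations we take $\Delta=\cosh\eta$ and $s=\sinh\eta$ with $\eta>0$. Other anisotropies will follow by analyticity. Put

$$x(u)=s\coth u,\qquad x_\pm=x(u_\pm),\qquad \xi_\pm=-u_\pm .$$

Up to an additive constant, $H$ is then the Hamiltonian of [16].

Let $R(u)$ be the six-vertex matrix with weights $\sinh(u+\eta)$, $\sinh u$, $\sinh\eta$, and let $K(u;\xi)=\operatorname{diag}(\sinh(\xi+u),\sinh(\xi-u))$. Sklyanin's transfer matrix [22] is

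$$\tau(u)=\operatorname{tr}_a\big[K_a(u+\eta;\xi_+)R_{aM}(u)\cdots R_{a1}(u)K_a(u;\xi_-)R_{1a}(u)\cdots R_{Ma}(u)\big].$$

The operator $\tau(0)$ is a non-zero scalar, and $Js\,\tau'(0)/\tau(0)=H|_{h=0}+\text{const}$. Define

$$\mathcal Z_M(\nu,z)=\operatorname{tr}\big[\tau(\nu_N)\cdots\tau(\nu_1)\operatorname{diag}(1,z)^{\otimes M}\big].$$

Since $Z_M=1$ at $z=0$, we have, locally uniformly in $(\beta,z)\in\mathbb C^2$,

$$Z_M=\lim_{N\to\infty}\frac{\mathcal Z_M(\nu,z)}{\mathcal Z_M(\nu,0)}\bigg|_{\nu_j=-\beta s/N}.\tag{1.2}$$

Reading the lattice column by column [8, 16] gives

$$\mathcal Z_M(\nu,z)=\langle v_-|\mathbf t^M|v_+\rangle,\qquad \mathbf t=\mathsf A(0)+z\mathsf D(0),\tag{1.3}$$

where

$$\begin{pmatrix}\mathsf A(u)&\mathsf B(u)\\ \mathsf C(u)&\mathsf D(u)\end{pmatrix}_{[0]}=R^{t_{2N}}_{2N,0}(\nu_N-u)R_{0,2N-1}(\nu_N+u)\cdots R^{t_2}_{2,0}(\nu_1-u)R_{0,1}(\nu_1+u),$$

$$\langle v_-|=\bigotimes_{j=1}^N\sum_{\sigma=\pm}K_{\sigma\sigma}(\nu_j;\xi_-)\langle\sigma\sigma|,\qquad |v_+\rangle=\bigotimes_{j=1}^N\sum_{\sigma=\pm}K_{\sigma\sigma}(\nu_j+\eta;\xi_+)|\sigma\sigma\rangle .$$

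At $\nu=0$ the matrix $\mathbf t$ has rank one and eigenvalue $s^{2N}(1+z)$, because $R(0)$ is $s$ times the permutation (see [9, §2]). So, for $(\nu,z)$ near the origin, $\mathbf t$ has a simple dominant eigenvalue $E_0$ with holomorphic projector $\Pi$, and

$$\mathcal Z_M(\nu,z)=\langle v_-|\Pi|v_+\rangle E_0^M+O(|\nu|^M).\tag{1.4}$$

### 1.3 Bethe vectors and their scalar products

Let $|0\rangle=|+-\rangle^{\otimes N}$, and let $|\bar0\rangle$ be its spin reversal. For $\varepsilon=\pm$, set

$$\mathfrak s(u,v)=\sinh(u-v)\sinh(u+v),\qquad e^\varepsilon(u,v)=\coth(u-v)+\varepsilon\coth(u+v).$$

Thus $e^+=\sinh(2u)/\mathfrak s$ and $e^-=\sinh(2v)/\mathfrak s$. The symbol $\doteq$ denotes equality up to a non-zero factor independent of $z$ and of the arguments of $\mathsf B$ and $\mathsf C$. We use three known facts.

**Algebraic Bethe Ansatz.** Let $Q(u)=\prod_{k=1}^N\sinh(u-\lambda_k)$ have distinct roots, and put $\mathsf a(u)=\prod_j\sinh(\nu_j-u)\sinh(\nu_j+\eta+u)$. Suppose that

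$$E(u)=\big[z_1\mathsf a(u)Q(u-\eta)+z_2\mathsf a(-u)Q(u+\eta)\big]/Q(u)\tag{1.5}$$

is entire. Then $\prod_k\mathsf B(\lambda_k)|0\rangle$ and $\langle0|\prod_k\mathsf C(\lambda_k)$, if non-zero, are eigenvectors of $z_1\mathsf A(u)+z_2\mathsf D(u)$ with eigenvalue $E(u)$.

**Tsuchiya's determinant** ([28] and [16, §2]). Put

$$\mathsf M^\varepsilon_{jk}=e^\varepsilon(\nu_j,\lambda_k)-e^\varepsilon(\nu_j+\eta,\lambda_k),\qquad \Upsilon=\frac{\prod_{j,k}\mathfrak s(\nu_j,\lambda_k)\,\mathfrak s(\nu_j+\eta,\lambda_k)}{\prod_{k<l}\mathfrak s(\lambda_k,\lambda_l)} .$$

Then, for arbitrary $\lambda_k$,

$$\langle v_-|\prod_k\mathsf B(\lambda_k)|0\rangle\doteq\Upsilon\det\mathsf M^-\prod_k\frac{\sinh(\xi_-+\lambda_k)}{\sinh2\lambda_k}.\tag{1.6}$$

The same formula with $\xi_+$ holds for $\langle0|\prod_k\mathsf C(\lambda_k)|v_+\rangle$. The identification with Tsuchiya's partition function is stated in [16, Prop. 2.1] for equal $\nu_j$. Its proof treats each pair of spaces separately and applies unchanged to distinct $\nu_j$.

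**Izergin's determinant** [11]. Put $\phi_{jk}=\sinh(\nu_j-\mu_k)\sinh(\nu_j+\eta-\mu_k)$, and let $\phi_{N+j,k}$ be the same expression with $\mu_k\to-\mu_k$. After crossing the even spaces, Izergin's formula reads

$$\langle\bar0|\prod_{k=1}^{2N}\mathsf B(\mu_k)|0\rangle\doteq\frac{\prod_{a,k}\phi_{ak}}{\prod_{k<l}\sinh(\mu_k-\mu_l)}\det\big[1/\phi_{ak}\big].\tag{1.7}$$

## 2. The overlaps in a magnetic field

Call $(\nu,z)$ *admissible* if the $\nu_j$ are small, distinct and have positive real parts, and $z\ne0$ is sufficiently small, depending on $\nu$. We shall need Bethe roots only at admissible parameters.

### 2.1 The dominant state

Write $\operatorname{Res}_j$ for the residue at $\nu_j$, and set

$$w(u)=\prod_{j=1}^N\frac{\sinh(u+\nu_j)\sinh(u+\eta-\nu_j)}{\sinh(u-\nu_j)\sinh(u+\eta+\nu_j)},\qquad q(u)=\prod_{j=1}^N\frac{\sinh(u-\lambda_j)}{\sinh(u-\nu_j)},\qquad F(u)=q(u)q(-u).$$

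We fix the roots by a quantum Wronskian relation [3] in which the second solution is the reflection of the first.

**Lemma 2.1.** *For admissible $(\nu,z)$ there are $\lambda_j=\nu_j+O(z)$ such that*

$$q(u)q(-u-\eta)-zw(u)q(u+\eta)q(-u)=1-z.\tag{2.1}$$

*The even function*

$$\Lambda(u)=\frac{q(u-\eta)q(-u-\eta)-z^2w(u)w(-u)q(u+\eta)q(\eta-u)}{1-z}\tag{2.2}$$

*satisfies*

$$\Lambda(u)q(u)=q(u-\eta)+zw(u)q(u+\eta).\tag{2.3}$$

*With $c_j=\operatorname{Res}_jw$, one has*

$$\Lambda(u)=1+z+\sum_j\frac{zc_j}{\Lambda(\nu_j)}e^-(u,\nu_j+\eta),\qquad q(u)=\text{const}+\sum_j\frac{zc_jq(\nu_j+\eta)}{\Lambda(\nu_j)}\coth(u-\nu_j),\tag{2.4}$$

$$\kappa_j:=\frac{\operatorname{Res}_jF}{F(\nu_j+\eta)}=\frac{zc_j}{\Lambda(\nu_j)^2}.\tag{2.5}$$

*Proof —* The left side of (2.1) is $i\pi$-periodic, is invariant under $u\to-u-\eta$, and tends to $1-z$ as $\operatorname{Re}u\to\pm\infty$. Its only possible poles are simple ones at $\nu_j$ and $-\nu_j-\eta$. Hence (2.1) is equivalent to

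$$\prod_k\sinh(\nu_j-\lambda_k)\sinh(\nu_j+\eta+\lambda_k)=z\prod_k\sinh(\nu_j+\eta-\lambda_k)\sinh(\nu_j+\lambda_k),\qquad 1\le j\le N.$$

At $z=0$ this is solved by $\lambda=\nu$, with an invertible diagonal Jacobian. The implicit function theorem gives $\lambda(z)$.

Multiplying (2.2) by $q(u)$ and using (2.1) at $u$ and at $-u$ gives (2.3). By (2.2), $\Lambda$ has only simple poles at $\pm(\nu_j+\eta)$ and tends to $1+z$ at infinity. Away from these poles, $\Lambda=1+O(z)$.

Now take the residues of (2.3) at $\nu_j$ and $\nu_j+\eta$, and its value at $-\nu_j$:

$$\Lambda(\nu_j)\operatorname{Res}_jq=zc_jq(\nu_j+\eta),\qquad q(\nu_j+\eta)\operatorname*{Res}_{\nu_j+\eta}\Lambda=\operatorname{Res}_jq,\qquad \Lambda(\nu_j)q(-\nu_j)=q(-\nu_j-\eta).$$

The first two relations give the partial fractions (2.4). The first and third give (2.5). ∎

### 2.2 A ratio of two determinants

**Proposition 2.1.** *For admissible $(\nu,z)$, one has $E_0=\Lambda(0)\prod_j\sinh^2(\nu_j+\eta)$ and*

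$$\frac{\langle v_-|\Pi|v_+\rangle}{\langle v_-|\Pi|v_+\rangle|_{z=0}}=q(u_+)q(u_-)\frac{D_-}{D_+},\qquad D_\varepsilon=\det\big[\delta_{jk}-\kappa_je^\varepsilon(\nu_j+\eta,\nu_k)\big].\tag{2.6}$$

*Proof —* By (2.3), the function (1.5) with $(z_1,z_2)=(1,z)$ equals $\Lambda(u)\prod_j\mathfrak s(\nu_j+\eta,u)$. It is entire and even. Changing $u$ to $-u$ shows that it is also the function (1.5) for the roots $-\lambda_k$ and $(z_1,z_2)=(z,1)$.

Spin reversal exchanges $\mathsf A$ with $\mathsf D$ and $\mathsf B$ with $\mathsf C$. Therefore

$$|\Psi\rangle=\prod_k\mathsf B(\lambda_k)|0\rangle,\qquad\langle\Psi'|=\langle\bar0|\prod_k\mathsf B(-\lambda_k)$$

are right and left eigenvectors of $\mathbf t$ with the same eigenvalue, provided they do not vanish.

Their pairing is (1.7) at $\mu=(\lambda,-\lambda)$. The matrix there has the block form $\left(\begin{smallmatrix}X&Y\\Y&X\end{smallmatrix}\right)$ with $s(X\pm Y)=\mathsf M^\pm$. Thus

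$$\langle\Psi'|\Psi\rangle\doteq\frac{\Upsilon^2\det\mathsf M^+\det\mathsf M^-}{\prod_k\sinh2\lambda_k}.$$

This has a non-zero limit as $\lambda\to\nu$, since the diagonal poles of $\mathsf M^\pm$ cancel the zeros of $\Upsilon$. As $\Lambda(0)=1+O(z)$, the eigenvalue is the dominant one. Hence $\Pi=|\Psi\rangle\langle\Psi'|/\langle\Psi'|\Psi\rangle$.

Up to a sign, spin reversal acts on $|v_+\rangle$ by $\xi_+\to-\xi_+$. So $\langle\Psi'|v_+\rangle$ is given by (1.6) with $\xi_+$ in place of $\xi_-$, and

$$\langle v_-|\Pi|v_+\rangle\doteq\frac{q(u_+)q(u_-)}{\prod_k\sinh2\lambda_k}\cdot\frac{\det\mathsf M^-}{\det\mathsf M^+}.$$

Comparing poles, parity and behaviour at infinity gives

$$F(u)\,e^\varepsilon(u,\lambda_k)=\sum_le^\varepsilon(u,\nu_l)\,(\operatorname{Res}_lF)\,e^\varepsilon(\nu_l,\lambda_k).$$

Setting $u=\nu_j+\eta$, we obtain $\det\mathsf M^\varepsilon=D_\varepsilon\det[e^\varepsilon(\nu_l,\lambda_k)]$. The two Cauchy determinants satisfy

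$$\frac{\det[e^-(\nu_l,\lambda_k)]}{\det[e^+(\nu_l,\lambda_k)]}=\prod_k\frac{\sinh2\lambda_k}{\sinh2\nu_k}.$$

This proves (2.6) up to a factor independent of $z$. Both sides tend to one as $z\to0$. ∎

## 3. Removing the Trotter number

### 3.1 Integral equations

In the variable $x=x(u)$, the shifts $u\to u+\eta$ and $u\to u-\eta$ become

$$\tilde x=\Delta-\frac1{x+\Delta},\qquad \hat x=-\Delta+\frac1{\Delta-x}.$$

Given a function $\chi$, put $W(x)=\chi(x)\chi(-\tilde x)$. With integrals taken counterclockwise over a large circle $|x'|=R$, consider the equations

$$U(x)=1+z+z\oint\frac{dx'}{2\pi i}\,\frac{x^2-s^2}{x'^2-s^2}\,\frac{2\tilde x'}{\tilde x'^2-x^2}\,\frac{W(x')}{U(x')},\qquad|x|\ge R,\tag{3.1}$$

$$P(x)=1+z\oint\frac{dx'}{2\pi i}\,\frac{x}{x'(x'-x)}\,\frac{W(x')P(\tilde x')}{U(x')},\qquad|x|<R.\tag{3.2}$$

Equation (3.1) is Takahashi's equation [25] in the present variables, and (3.2) is linear. On the same circle, with measure $dx'/2\pi i$, define the analytic kernels

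$$\mathcal K_+(x,x')=\frac{zW(x)}{U(x)^2}\,\frac{2\tilde x}{x'^2-\tilde x^2},\qquad\mathcal K_-(x,x')=\frac{zW(x)}{U(x)^2}\,\frac{2x'}{(x+\Delta)^2(x'^2-\tilde x^2)}.\tag{3.3}$$

Finally, set

$$\mathcal G=\frac{P(x_+)P(x_-)}{P(s)P(-s)}\cdot\frac{\det(1-\mathcal K_-)}{\det(1-\mathcal K_+)}.\tag{3.4}$$

For the rest of this subsection let $\Delta>1$. Fix a large $R>|x_\pm|$ such that $|x(u)|\ge R$ implies $|u|<\eta/8$ modulo $i\pi$. Let $\mathcal O$ be the Banach space of bounded holomorphic functions on $|x|<2R$.

For $(z,\chi)$ near $(0,1)\in\mathbb C\times\mathcal O$, the contraction principle gives a unique solution of (3.1)–(3.2) near $U=P=1$. We call it the *small solution*. It depends holomorphically on $(z,\chi)$, and so does $\mathcal G$. The choice corresponding to Section 2 is

$$\chi_\nu(x)=\prod_{j=1}^N\frac{s+x\tanh\nu_j}{s-x\tanh\nu_j},\qquad\text{for which}\quad W(x(u))=w(u).$$

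**Lemma 3.1.** *For admissible $(\nu,z)$ and $\chi=\chi_\nu$, the small solution satisfies*

$$\Lambda(u)=U(x(u)),\qquad q(u)=\frac{P(x(u))}{\sqrt{P(s)P(-s)}},\qquad D_\pm=\det(1-\mathcal K_\pm).\tag{3.5}$$

*Proof —* The circle $|x'|=R$ is the image, with reversed orientation, of a small loop around $v=0$. Inside this loop $\Lambda$ has no zeros, and the only poles of $w$ are the $\nu_j$. So the sums in (2.4) are loop integrals. Likewise, evaluating the Fredholm series of the kernel $zw(u)\Lambda(u)^{-2}e^\varepsilon(u+\eta,v)$ by residues gives $D_\varepsilon$.

With $x=x(u)$ and $x'=x(v)$ one has

$$e^+(u,v)=\frac{2x(x'^2-s^2)}{s(x'^2-x^2)},\qquad e^-(u,v)=\frac{2x'(x^2-s^2)}{s(x'^2-x^2)},\qquad dv=-\frac{s\,dx'}{x'^2-s^2}.$$

Substitution turns (2.4) into (3.1)–(3.2), with $P=q/q(i\pi/2)$. It turns the kernels into (3.3). For $\mathcal K_-$ one uses $\tilde x^2-s^2=(x^2-s^2)/(x+\Delta)^2$ and conjugates by $x^2-s^2$.

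These functions tend to one as $z\to0$, so they form the small solution. The normalization in (3.5) follows from $q(+\infty)q(-\infty)=1$. ∎

For $\nu_j=-\beta s/N$, the functions $\chi_\nu$ converge to $e^{-2\beta x}$ in $\mathcal O$, locally uniformly in $\beta$. This lets us carry identities to the limit.

**Lemma 3.2.** *Let $\mathcal E$ be holomorphic near $(0,1)\in\mathbb C\times\mathcal O$. If $\mathcal E(z,\chi_\nu)=0$ for every $N$ and all admissible $(\nu,z)$, then $\mathcal E(z,e^{-2\beta x})=0$ for all small $\beta$ and $z$.*

*Proof —* By the identity theorem, $\mathcal E(z,\chi_\nu)$ vanishes for all $(\nu,z)$ near the origin. Set $\nu_j=-\beta s/N$. For large $N$, the resulting function of $(\beta,z)$ is holomorphic on a polydisc independent of $N$. It therefore vanishes on that polydisc, and we let $N\to\infty$. ∎

### 3.2 Representation for the surface free energy

Now let $\Delta$ be any real number, and take

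$$W(x)=e^{-2\beta(x-\tilde x)}.$$

By a *solution* we mean an entire function $P$ and a function $U$, holomorphic and non-zero at $x=\infty$, which satisfy (3.1)–(3.2) for all large $R$. By contour deformation, the determinants in (3.4) do not depend on $R$ once it is large.

**Theorem 3.1.** *For every $\Delta\in\mathbb R$ and $z>0$, exactly one family of solutions $(U,P)$ depends analytically on $\beta\in\mathbb R$. For all real $J,h,x_\pm$ and all $T>0$, one has $e^{-f/T}=U(\infty)$ and*

$$\boxed{\;e^{-f_{\rm surf}/T}=\frac{P(x_+)P(x_-)}{P(s)P(-s)}\cdot\frac{\det(1-\mathcal K_-)}{\det(1-\mathcal K_+)}\;}\tag{3.6}$$

*The numerator and denominator are analytic in $\beta$ and equal one at $\beta=0$. Any zero of the denominator is therefore isolated, and it is a removable singularity of the quotient.*

*Proof — Uniqueness.* If $W$ is replaced by one, the integrands in (3.1)–(3.2) are holomorphic outside the circle and are $O(x'^{-2})$. The integrals then vanish. So $W$ may be replaced by $W-1=O(\beta)$, and the equations determine all Taylor coefficients at $\beta=0$ recursively. The same decay shows that $\operatorname{tr}\mathcal K_\pm^n=0$ at $\beta=0$.

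*The case $\Delta>1$ with $\beta$ and $z$ small.* By (1.4), Proposition 2.1, Lemma 3.1 and the identity theorem, the small solution for $\chi_\nu$ satisfies

$$\frac{\mathcal Z_M(\nu,z)}{\mathcal Z_M(\nu,0)}=\mathcal G\,U(\infty)^M+O(|\nu|^M)$$

near $(\nu,z)=0$. Put $\nu_j=-\beta s/N$. The left side and $\mathcal G\,U(\infty)^M$ then have the same coefficient of $\beta^kz^m$ whenever $k<M$.

As $N\to\infty$, both converge uniformly on a fixed polydisc. By (1.2), the small solution for $\chi=e^{-2\beta x}$ satisfies $Z_M=\mathcal G\,U(\infty)^M+O(\beta^M)$. For small $z>0$, Proposition 1.1(ii) now gives

$$g\Lambda_0^M=\mathcal G\,U(\infty)^M+O(\beta^{M-2})\qquad\text{for every }M.$$

Dividing consecutive relations shows that $\Lambda_0$ and $U(\infty)$ have the same Taylor series in $\beta$. Hence $\Lambda_0=U(\infty)$, then $g=\mathcal G$, and in particular $P=p$. The values $x_\pm^2=s^2$ are included by continuity.

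*All parameters.* Define $P=p$ for parameters in $\mathcal U$. To continue $U$, put $c=(1-z)p(s)p(-s)$. This is even in $s$ and therefore holomorphic on $\mathcal U$. Put also

$$\mathcal N_1=p(\hat x)p(-\tilde x)-z^2e^{2\beta(\tilde x-\hat x)}p(\tilde x)p(-\hat x),\qquad\mathcal N_2=p(\hat x)+zW(x)p(\tilde x).$$

In the region already treated, the right side of (3.1) continues $U$ to the complement of two small discs around $\pm\Delta$. Apply Lemma 3.2 to (2.2) and (2.3) near $x=0$. This gives $U=\mathcal N_1/c=\mathcal N_2/p$. The identity $p\mathcal N_1=c\mathcal N_2$ then holds on all of $\mathcal U$, for $x\ne\pm\Delta$.

The two quotients define a holomorphic function $U$ outside the set $\{c=0,\ p(x)=0\}$. This set has codimension at least two, because $c$ does not depend on $x$ and $p(0)=1$. By Riemann's second extension theorem, $U$ extends across it.

Since $\mathcal N_1$ is holomorphic at $x=\infty$, so is $U$ when $c\neq0$. The same theorem removes the remaining set $\{c=0,\ x=\infty\}$.

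The identity $U(\infty)=\Lambda_0$ persists, and $\Lambda_0>0$ for real parameters. So $U$ has no zeros for large $|x|$, locally uniformly in these parameters. Equations (3.1)–(3.2), and (3.6) with its denominator cleared, are therefore identities between real-analytic functions of $(\beta,z,\Delta)$. They hold for $\Delta>1$ and small $\beta,z$, and hence everywhere. ∎

## 4. The thermodynamic Bethe Ansatz

In this section $\Delta=\cosh\eta>1$ and $h>0$, and $J$ has either sign. This covers all $|\Delta|>1$ and $h\ne0$. Indeed, a sublattice rotation changes $(J,\Delta,x_\pm)$ into $(-J,-\Delta,-x_\pm)$. Spin reversal changes $(h,x_\pm)$ into $(-h,-x_\pm)$, up to a constant in $H$.

### 4.1 The string equations

Let $\mathbb T=i\mathbb R/i\pi\mathbb Z$, and let $\langle\cdot\rangle$ denote the mean over $\mathbb T$. Define $\rho\,e^{2nu}=e^{-|n|\eta}e^{2nu}$. This compact operator is convolution with a positive Poisson kernel. For $j,k\ge1$ set

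$$G_{jk}=\sum_{l=1}^{\min(j,k)}\rho^{\,j+k+1-2l},\qquad A_{jk}=(\rho+\rho^{-1})G_{jk},\qquad\Theta_{jk}=A_{jk}-\delta_{jk}=G_{j-1,k}+G_{j+1,k},\tag{4.1}$$

with $G_{0k}=0$. If $\mathbf p_l$ denotes the column with entries $\rho^{j-l}\mathbf 1_{j\ge l}$, then

$$A=\sum_{l\ge1}\mathbf p_l(1+\rho^2)\mathbf p_l^{\,t}\ \ge 0.\tag{4.2}$$

The Gaudin–Takahashi equations are

$$y_j=z^jw_j\exp\Big\{-\sum_{k\geq1}\Theta_{jk}L_k\Big\},\qquad L_k=\ln(1+y_k),\qquad\ln w_j(u)=\frac{4\beta\sinh\eta\,\sinh j\eta}{\cosh j\eta-\cosh2u}.\tag{4.3}$$

Put $\vartheta_j=y_j/(1+y_j)$. The operator $\Theta\vartheta$, with entries $\Theta_{jk}\vartheta_k$, acts on sequences with $\sum_jj^{-4}\|f_j\|^2_{L^2(\mathbb T)}<\infty$. Let $\mathcal D_+$ and $\mathcal D_-$ be the determinants of $1+\Theta\vartheta$ on sequences of even and of odd functions.

**Lemma 4.1.** *For $\beta\in\mathbb R$ and $0<z<1$, (4.3) has exactly one solution in positive continuous functions. It is even and real-analytic in $(\beta,z)$. The operator $\Theta\vartheta$ is trace class, and $\mathcal D_\pm$ are positive and real-analytic.*

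*Proof —* Each $\Theta_{jk}$ is a polynomial in $\rho$ without constant term. Its coefficients are non-negative, with sum at most $2k$. Hence any positive solution obeys $y_j\le z^jw_j\le Cz^j$.

Write $y_j=z^jw_je^{-\varphi_j}$. Then (4.3) is a fixed-point equation $\varphi=\Phi(\varphi)$ in $\ell^\infty(\mathbb N;C(\mathbb T))$. On non-negative sequences, the $k$-th term of $\Phi$ is $O(kz^k)$ and factors through $\rho$. So $\Phi$ maps the non-negative cone into a relatively compact part of itself. Schauder's theorem gives a solution.

The equations can be written as $\ln(1+1/y_j)+\ln(z^jw_j)=\sum_kA_{jk}L_k$. The left side is strictly decreasing in $L_j$. Subtract the equations for two solutions and pair with the difference of the $L_j$. By (4.2), the solutions coincide. Uniqueness implies evenness.

If $f+t\Theta\vartheta f=0$ with $0\le t\le1$, pairing with $\vartheta\bar f$ gives

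$$\sum_j\big\langle\vartheta_j(1-t\vartheta_j)|f_j|^2\big\rangle+t\,(\vartheta f,A\vartheta f)=0,$$

so $f=0$. Thus the derivative $1+\Theta\vartheta$ of $\varphi-\Phi(\varphi)$, which is the identity plus a compact operator, is invertible. The implicit function theorem gives analyticity.

In the weighted space, the $(j,k)$ entry of $\Theta\vartheta$ has trace norm $O(j^{-2}k^3z^k)$, which is summable. The determinants of $1+t\Theta\vartheta$ are real and non-zero for $0\le t\le1$, hence positive. ∎

### 4.2 Transformation of the determinants

We return to admissible $(\nu,z)$ and $\chi=\chi_\nu$. For $b-a\in\{0,\eta,2\eta,\dots\}$ define

$$\mathsf w(a,b)=z^{(b-a)/\eta}\chi(x(a))\chi(-x(b)),\qquad\mathsf T(a,b)=\frac{q(a)q(-b)-\mathsf w(a,b)q(b)q(-a)}{1-z}.\tag{4.4}$$

Up to a factor depending only on $b$, $\mathsf T(a,b)$ is the determinant of the values at $a$ and $b$ of the vector $\big(q(u),\,z^{-u/\eta}\chi(x(u))q(-u)\big)$. For points $a,b,c,d$ in increasing order, the Plücker relation therefore reads

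$$\mathsf T(a,c)\mathsf T(b,d)=\mathsf w(b,c)\mathsf T(a,b)\mathsf T(c,d)+\mathsf T(a,d)\mathsf T(b,c).\tag{4.5}$$

It holds for arbitrary values of the eight numbers $q(\pm a),\dots,q(\pm d)$.

Set

$$\mathsf T_j(u)=\mathsf T\big(u-\tfrac{j+1}2\eta,\,u+\tfrac{j+1}2\eta\big),\qquad z^jw_j(u)=\mathsf w\big(u-\tfrac j2\eta,\,u+\tfrac j2\eta\big),\qquad y_j=\frac{z^jw_j}{\mathsf T_{j-1}\mathsf T_{j+1}}.$$

For $\chi=e^{-2\beta x}$ this $w_j$ is the one in (4.3). By Lemma 2.1, $\mathsf T_0=1$ and $\mathsf T_1=\Lambda$. Taking

$$b=u-\tfrac j2\eta,\qquad c=u+\tfrac j2\eta,\qquad a=b-\eta,\qquad d=c+\eta\tag{4.6}$$

in (4.5) gives the fusion relation $\mathsf T_j(u-\frac\eta2)\mathsf T_j(u+\frac\eta2)=(1+y_j)\mathsf T_{j-1}\mathsf T_{j+1}$.

On $|\operatorname{Re}u|\le3\eta/4$, the function $\mathsf T_j$ is holomorphic and equals $1+O(z)$, uniformly in $j\ge1$. As in [17], we take logarithms and solve for each Fourier mode. The bounded solution with $\ln\mathsf T_0=0$ is unique, so

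$$\ln\mathsf T_j=\sum_kG_{jk}L_k\quad\text{on }\mathbb T.\tag{4.7}$$

By (4.1), the $y_j$ solve (4.3) with the present weights $w_j$. The main step is to identify the determinants.

**Proposition 4.1.** *For admissible $(\nu,z)$,*

$$\frac{D_-}{D_+}=\frac{e^{\mathcal I}}{1-z}\cdot\frac{\mathcal D_-}{\mathcal D_+},\qquad\mathcal I=\frac12\sum_{u\in\{0,\,i\pi/2\}}\ \sum_{k\ge1}\big(\rho^kL_k-L_k\big)(u).\tag{4.8}$$

*Proof —* We construct explicit solutions of the linearized equations and use them to remove the strings one at a time. All estimates are at fixed $\nu$.

*Step 1: spaces.* Let $\mathcal H_+$ be the Hardy space of series $\sum_{n\ge0}f_ne^{-2nu}$ with square-summable coefficients. Let $\mathcal H_-$ be its subspace $f_0=0$. The map

$$B_\varepsilon f=\big(f(u)+\varepsilon f(-u)\big)\big|_{\mathbb T}$$

identifies $\mathcal H_\varepsilon$ with the functions of parity $\varepsilon$ in $L^2(\mathbb T)$. We use this identification throughout. Under it, $\rho$ is the shift $f\mapsto f(\cdot+\eta/2)$. For $\phi\in L^2(\mathbb T)$, define $\pi_\varepsilon\phi\in\mathcal H_\varepsilon$ by $B_\varepsilon\pi_\varepsilon\phi=B_\varepsilon\phi$.

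Allowing simple poles at the $\nu_k$ gives the larger space

$$\mathcal H'_\varepsilon=\mathcal H_\varepsilon\oplus\mathcal V_\varepsilon,\qquad\mathcal V_\varepsilon=\operatorname{span}\{e^\varepsilon(\cdot,\nu_k)\}_{k=1}^N .$$

The kernel of $B_\varepsilon$ on $\mathcal H'_\varepsilon$ is $\mathcal V_\varepsilon$, and the shift $\rho$ maps $\mathcal H'_\varepsilon$ into $\mathcal H_\varepsilon$.

For a pair of operators indexed by $\varepsilon$, write $\operatorname{sdet}$ for the relative determinant of the even one with respect to the odd one. It is defined in the appendix. Since $1+Ay=(1+\Theta\vartheta)(1+y)$, Lemma A.1(a),(c) gives

$$\operatorname{sdet}(1+Ay)=\frac{\mathcal D_+}{\mathcal D_-}\exp\Big\{\frac12\sum_k\big(L_k(0)+L_k(i\pi/2)\big)\Big\}.\tag{4.9}$$

*Step 2: linearized solutions.* Given $f\in\mathcal H'_\varepsilon$, put $r=f/F$ and

$$\gamma(u)=\frac{zw(u)q(u+\eta)q(-u)}{1-z},\qquad\zeta(u)=\big(1+\gamma(u)\big)r(u)-\gamma(u)r(u+\eta).$$

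By (2.1),

$$\frac{1+\gamma(u)}{F(u)}=\frac{q(-u-\eta)}{(1-z)q(-u)},$$

which is holomorphic and bounded for $\operatorname{Re}u\ge0$. In this half-plane, $\gamma$ has only simple poles at the $\nu_k$. Hence $\zeta\in\mathcal H'_\varepsilon$.

For $j\ge0$, put

$$\mu_j(u)=\frac{z^{j+1}w_{j+1}(u)\,q(\frac{j+1}2\eta+u)\,q(\frac{j+1}2\eta-u)}{(1-z)\mathsf T_j(u)},\qquad\psi_j(u)=\mu_j(u)\Big[r\big(\tfrac{j+1}2\eta+u\big)+\varepsilon r\big(\tfrac{j+1}2\eta-u\big)\Big].$$

Each $\psi_j$ is holomorphic for $|\operatorname{Re}u|<\eta/2$, with $L^2$ boundary values. For $j=0$ this uses $\mu_0(u)=\gamma(u-\eta/2)$. Its poles $\pm(\eta/2+\nu_k)$ lie outside the closed strip, and its zeros cancel the poles of $r$. Consequently

$$\psi_j(u+\tfrac\eta2)+\psi_j(u-\tfrac\eta2)=(\rho+\rho^{-1})\psi_j(u)\quad\text{on }\mathbb T.$$

Consider (4.5) at the points (4.6), with $u\in\mathbb T$ and $j\ge1$. Multiply $q(c)$ and $q(d)$ by $1+\delta r(c)$ and $1+\delta r(d)$. Multiply $q(-a)$ and $q(-b)$ by $1+\delta\varepsilon r(-a)$ and $1+\delta\varepsilon r(-b)$. Leave the other four values unchanged.

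At $\delta=0$, the logarithmic derivatives of $\mathsf T(c,d)$ and $\mathsf T(a,b)$ are $\zeta(c)$ and $\varepsilon\zeta(-b)$. Each of the other four factors is some $\mathsf T_l(v)$, and its logarithmic derivative is $-\psi_l(v)$. With

$$v_j=\rho^j\zeta+(\rho+\rho^{-1})\psi_j\qquad(j\ge0),$$

the differentiated relation is

$$(\rho+\rho^{-1})\psi_j-\psi_{j-1}-\psi_{j+1}=-y_jv_j\qquad(j\ge1).$$

Here $v_0\in\mathcal H'_\varepsilon$, and $v_j\in\mathcal H_\varepsilon$ for $j\ge1$. Both sequences are bounded. So, for $j>n\ge0$,

$$\psi_j=\rho^{j-n}\psi_n-\sum_{k>n}G_{j-n,k-n}\,y_kv_k .$$

Applying $\rho+\rho^{-1}$ gives

$$v_j+\sum_{k>n}A_{j-n,k-n}\,y_kv_k=\rho^{j-n}v_n.\tag{4.10}$$

*Step 3: the operators $V_n$.* Since $\mu_n$ is even,

$$v_n=\rho^n\zeta+\pi_\varepsilon\Big[\mu_n(u-\tfrac\eta2)\,r(u+\tfrac n2\eta)+\mu_n(u+\tfrac\eta2)\,r(u+\tfrac{n+2}2\eta)\Big].\tag{4.11}$$

This expresses $v_n$ as $V_n\rho^nf$. The operator $V_n$ is bounded on $\mathcal H_\varepsilon$ for $n\ge1$, and on $\mathcal H'_\varepsilon$ for $n=0$.

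The first term of (4.11) defines an operator $1+O(z)$, uniformly in $n$. It is given by the same formula for both signs, and it preserves the value at $+\infty$ because $F(+\infty)=1$. Its relative determinant is therefore one.

The second term is built from smooth multipliers of size $O(z^{n+1})$. By Lemma A.1(c), it is a balanced pair of that size. Hence all $V_n$ are invertible, and

$$\lim_{n\to\infty}\operatorname{sdet}V_n=1.$$

*Step 4: removing one string.* Let $A^{(n)}$ be the part $l>n$ of the sum (4.2). Its entries are $A_{j-n,k-n}$ for $j,k>n$, and zero otherwise. For $n\ge1$ put

$$X_n=(1+A^{(n)}y)^{-1}\mathbf p_n,\qquad Y_n=(1+\rho^2)\mathbf p_n^{\,t}y,\qquad\Sigma_n=1+Y_nX_n .$$

Then $1+A^{(n-1)}y=(1+A^{(n)}y)(1+X_nY_n)$. By Lemma A.1(a),(b),

$$\operatorname{sdet}(1+A^{(n-1)}y)=\operatorname{sdet}(1+A^{(n)}y)\,\operatorname{sdet}\Sigma_n .$$

Equation (4.10) says that $(v_j\mathbf 1_{j\ge n})_j=X_nv_n$. The same equation with $n-1$ in place of $n$, taken at $j=n$, then says that $\Sigma_nv_n=\rho v_{n-1}$.

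By density, $\Sigma_nV_n\rho=\rho V_{n-1}$. Lemma A.1(d) gives $\operatorname{sdet}\Sigma_n\operatorname{sdet}V_n=\operatorname{sdet}V_{n-1}$. Since $A^{(n)}y\to0$ as a balanced pair, the product telescopes:

$$\operatorname{sdet}(1+Ay)=\operatorname{sdet}V_0.\tag{4.12}$$

*Step 5: evaluation of $\operatorname{sdet}V_0$.* Equation (2.1) and equation (2.3) at $-u$ give

$$1+\gamma(u)+\gamma(-u)=\frac{\Lambda(u)F(u)}{1-z}.$$

Since $\mu_0(u\pm\eta/2)=\gamma(\pm u)$, the terms containing $r(u+\eta)$ cancel when $B_\varepsilon$ is applied to (4.11) at $n=0$. The poles of $v_0$ are those of $\zeta$. We find

$$B_\varepsilon V_0f=\frac{\Lambda}{1-z}B_\varepsilon f,\qquad\operatorname{Res}_jV_0f=\frac{\operatorname{Res}_j\gamma}{\operatorname{Res}_jF}\Big[\operatorname{Res}_jf-\kappa_jf(\nu_j+\eta)\Big].$$

The first identity shows that $V_0$ preserves $\mathcal V_\varepsilon$ and acts on the quotient as multiplication by $\Lambda/(1-z)$. The second shows that its determinant on $\mathcal V_\varepsilon$ is $D_\varepsilon$ times a non-zero factor independent of $\varepsilon$.

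The decompositions for the two signs are related by a finite-rank change of basis, which does not affect $\operatorname{sdet}$. By Lemma A.1(c),

$$\operatorname{sdet}V_0=\frac{D_+}{D_-}\cdot\frac{\sqrt{\Lambda(0)\Lambda(i\pi/2)}}{1-z}.$$

Finally, $\ln\Lambda=\sum_k\rho^kL_k$ by (4.7). Together with (4.9) and (4.12), this proves (4.8). ∎

### 4.3 The surface free energy in terms of strings

It remains to express the boundary factors through the solution of Lemma 4.1. Define $\mathsf T_j$ by (4.7). The proof below shows that it continues analytically to $|\operatorname{Re}u|\le\eta/2$.

Let $x=x(u)$ be real, with $x\ne\pm s$. List the points of $u+\eta\mathbb Z$ as $a_0,a_1,\dots$ by increasing $|\operatorname{Re}a_k|$, breaking ties in favour of the positive real part. They lie alternately to the two sides of $a_0$, and $|a_k-a_{k-1}|=k\eta$. Let $n$ be the index with $a_n=u$.

For $k>n$ put $t_k=\mathsf T_{k-1}\big(\frac{a_{k-1}+a_k}2\big)$; these arguments lie in the strip just mentioned. For $k\ge n$ put

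$$\omega_k=z^{(b-a)/\eta}e^{2\beta(x(b)-x(a))},$$

where $a,b$ are the points $u,a_k$ in increasing order. Define

$$b_n=0,\qquad b_{n+1}=t_{n+1},\qquad t_kb_{k+1}=\omega_{k-1}b_k+t_{k+1}b_{k-1}\quad(k>n).\tag{4.13}$$

Let $\mathcal B(x)$ be the limit of $b_k$ along the indices for which $\operatorname{Re}a_k\to+\infty$. At the two remaining points, set

$$\mathcal B(s)=\frac1{1-z},\qquad\mathcal B(-s)=\exp\sum_{k\ge1}k\langle L_k\rangle .$$

**Theorem 4.1.** *Let $\Delta>1$, $h>0$, $T>0$ and $J,x_\pm\in\mathbb R$. Let $(y_j)$ be the positive solution of (4.3). The limits $\mathcal B(x_\pm)$ exist and are positive, and*

$$\boxed{\;e^{-f_{\rm surf}/T}=\mathcal B(x_+)\,\mathcal B(x_-)\,\exp\Big\{\mathcal I-\sum_{k\ge1}k\langle L_k\rangle\Big\}\,\frac{\mathcal D_-}{\mathcal D_+}\;}\tag{4.14}$$

*with $\mathcal I$ as in (4.8).*

*Proof —* For $(z,\chi)$ near $(0,1)\in\mathbb C\times\mathcal O$, the equation $\varphi=\Phi(\varphi)$ is a contraction near $\varphi=0$. Its solution, and with it $\mathcal I$ and $\mathcal D_\pm$, is holomorphic in $(z,\chi)$. For admissible data it is the solution of Section 4.2. For $\chi=e^{-2\beta x}$ with small real $\beta$ and small $z>0$, it is the positive solution.

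Lemma 3.2 and Theorem 3.1 therefore give, for such $\beta$ and $z$, the identity $\mathsf T_0=1$, equation (4.7), and

$$g=\frac{q(u_+)q(u_-)}{1-z}\,e^{\mathcal I}\,\frac{\mathcal D_-}{\mathcal D_+}.\tag{4.15}$$

Here $q$ and $\mathsf T$ are defined by (3.5) and (4.4), with $P=p$. Since $p(\pm s)>0$, Proposition 1.1 and Lemma 4.1 show that both sides of these identities are real-analytic on $\mathbb R\times(0,1)$. They hold on that whole set.

As $p$ is entire, (4.4) continues $\mathsf T_j$ holomorphically to $|\operatorname{Re}u|<(j+1)\eta/2$. This is the continuation announced above.

Apply (4.5) to $(a_k,u,a_{k-1},a_{k+1})$ or to $(a_{k+1},a_{k-1},u,a_k)$, whichever is in increasing order. The factor joining $a_{k-1}$ and $a_{k+1}$ equals one. The result is (4.13), with $b_k$ equal to $\mathsf T$ evaluated at $u$ and $a_k$ in increasing order.

Since $z<1$, (4.4) and (4.7) now give

$$\mathcal B(x)=\frac{q(u)q(-\infty)}{1-z}>0,\qquad\exp\sum_kk\langle L_k\rangle=\lim_{j\to\infty}\mathsf T_j=\frac{q(-\infty)^2}{1-z}.$$

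The first formula also holds at $x=\pm s$, because $q(+\infty)q(-\infty)=1$. Inserting both in (4.15) gives (4.14). ∎

For the quantum-group invariant chain, $x_\pm=\pm s$, the result reduces to

$$e^{-f_{\rm surf}/T}=\frac{e^{\mathcal I}}{1-e^{-h/T}}\cdot\frac{\mathcal D_-}{\mathcal D_+}.$$

The left side is continuous and positive at $h=0$. Hence $\mathcal I+\ln(\mathcal D_-/\mathcal D_+)$ diverges like $\ln h$ as $h\to0$. This resembles the divergence met in [15]. Here it is cancelled exactly by the boundary factors.

## 5. The boundary magnetization and high temperatures

One has $\partial_{x_-}\ln Z_M=-\beta\,(1-\langle\sigma_1^z\rangle_{T,M})$, where $\langle\cdot\rangle_{T,M}$ is the thermal average. The convergence in Proposition 1.1 is locally uniform in complex $x_-$, so the derivative commutes with the limit. For all parameters with $J\neq0$,

$$\lim_{M\to\infty}\langle\sigma_1^z\rangle_{T,M}=1+\frac{P'(x_-)}{\beta P(x_-)}.$$

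This justifies the exchange of limit and derivative assumed in [16, §4].

The high-temperature coefficients in Theorem 3.1 are residues at $x=\infty$, which allows two checks by hand. To first order and for any field,

$$\ln P(x)=-\frac{2z\beta x}{1+z}+O(\beta^2),\qquad\operatorname{tr}\mathcal K_+=-\frac{4z\beta\Delta}{(1+z)^2}+O(\beta^2),\qquad\operatorname{tr}\mathcal K_-=O(\beta^2).$$

Therefore

$$-\frac{f_{\rm surf}}T=-\beta\Big[\frac{4z\Delta}{(1+z)^2}+\frac{2z(x_++x_-)}{1+z}\Big]+O(\beta^2).$$

At $h=0$, up to $O(\beta^3)$, one finds $\ln P=-\beta x+\beta^2x^2/2$, and the logarithm of the determinant ratio is $-\beta\Delta+\beta^2(\Delta^2/2-2)$. For free ends this gives

$$-\frac{f_{\rm surf}}T=-\beta\Delta-\beta^2\Big(1+\frac{\Delta^2}2\Big)+O(\beta^3).$$

Both results agree with the cumulant expansion of $\ln Z_M$.

## Conclusion

We have proved a closed formula for the surface free energy of the open XXZ chain at every anisotropy, bulk field and positive temperature. For $|\Delta|>1$ and $h\neq0$, we have shown that the string equations give the complete answer, including the determinant ratio predicted in [5, 18, 29] and its normalization. Bethe roots were needed only at small fugacity and small Trotter parameters, where the implicit function theorem controls them.

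Some questions are not treated here. For $|\Delta|\le1$, the solution in Theorem 3.1 is selected by analyticity in $1/T$, and a characterization at fixed temperature like Lemma 4.1 would be useful. We have not considered transverse boundary fields, which do not commute with the bulk field. Nor have we extracted low-temperature asymptotics. Formula (4.14) should be a convenient starting point for them, since its determinants involve only real filling fractions between zero and one.

## Appendix A. Relative determinants

Let $\mathcal H_+=\mathcal H_-\oplus\mathcal H_0$ be a Hilbert space. In Section 4, $\mathcal H_0$ consists of the constant functions, or of sequences of them. Consider a pair $X=(X_+,X_-)$ of bounded operators on $\mathcal H_\pm$, and extend $X_-$ by zero on $\mathcal H_0$.

Call $X$ *balanced* if $X_+-X_-$ is trace class, and give it the norm $\|X_+\|+\|X_+-X_-\|_1$. Pairs acting between two such spaces are treated in the same way. Products of balanced pairs are balanced. When $1+X_\pm$ are invertible, set

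$$\operatorname{str}X=\operatorname{tr}(X_+-X_-),\qquad\operatorname{sdet}(1+X)=\det\big[(1+X_+)(1+X_-)^{-1}\big].$$

**Lemma A.1.**

*(a) The function $\operatorname{sdet}$ is continuous and multiplicative. If $X_\pm$ are trace class, it equals $\det(1+X_+)/\det(1+X_-)$.*

*(b) If $X,Y$ are balanced and $\|X_\pm\|\,\|Y_\pm\|<1$, then $\operatorname{sdet}(1+XY)=\operatorname{sdet}(1+YX)$.*

*(c) For smooth $\phi$ on $\mathbb T$, the pair $f\mapsto\pi_\pm(\phi f)$ on the Hardy spaces is balanced, with norm at most $C\|\phi\|_{C^3}$. If $\phi$ is even and $|\phi|<1$, then*

$$\ln\operatorname{sdet}(1+\phi)=\tfrac12\ln\big(1+\phi(0)\big)+\tfrac12\ln\big(1+\phi(i\pi/2)\big).$$

*(d) Let $\iota:\mathcal H'_+\to\mathcal H_+$ be compact and injective, with dense range, and let it respect the decompositions. If $X,X'$ are balanced and $X_\pm\iota=\iota X'_\pm$, then $\operatorname{sdet}(1+X)=\operatorname{sdet}(1+X')$.*

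*Proof —* Part (a) follows from the continuity, multiplicativity and conjugation invariance of Fredholm determinants.

For $\|X_\pm\|<1$, differentiation gives $\frac d{dt}\ln\operatorname{sdet}(1+tX)=\operatorname{str}[X(1+tX)^{-1}]$. Hence

$$\ln\operatorname{sdet}(1+X)=\sum_{k\ge1}\frac{(-1)^{k-1}}k\operatorname{str}X^k.\tag{A.1}$$

The identity $X_+Y_+-X_-Y_-=(X_+-X_-)Y_++X_-(Y_+-Y_-)$ shows that $\operatorname{str}XY=\operatorname{str}YX$. With (A.1), this proves (b).

For (c), write $\phi=\sum_n\phi_ne^{-2nu}$. The matrix entries of $\pi_\pm\phi$ with indices $n,m\ge1$ are $\phi_{n-m}\pm\phi_{-n-m}$. The two operators thus differ by a Hankel matrix, one row and one column. The trace norm of this difference is at most $C\sum_n(1+|n|)|\phi_n|$. For even $\phi$,

$$\operatorname{str}\phi=\phi_0+2\sum_{n\ge1}\phi_{2n}=\tfrac12\big(\phi(0)+\phi(i\pi/2)\big).$$

In this case the operators are multiplication by $\phi$ on even and odd functions, so (A.1) gives the formula.

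For (d), put $S=(1+X_+)(1+X_-)^{-1}-1$, and define $S'$ likewise. Both are trace class, and $S^k\iota=\iota S'^k$ for all $k$. The singular value decomposition gives orthonormal bases with $\iota e'_n=\sigma_ne_n$ and $\sigma_n>0$. Then $(e_n,S^ke_n)=(e'_n,S'^ke'_n)$. So all powers of $S$ and $S'$ have equal traces, and $\det(1+S)=\det(1+S')$. ∎

## References

[1] M. Aizenman and B. Nachtergaele, *Geometric aspects of quantum spin states*, Commun. Math. Phys. **164** (1994), 17.

[2] H. Araki, *Gibbs states of a one dimensional quantum lattice*, Commun. Math. Phys. **14** (1969), 120.

[3] V. Bazhanov, S. Lukyanov and A. Zamolodchikov, *Integrable structure of conformal field theory II*, Commun. Math. Phys. **190** (1997), 247.

[4] P. de Sa and A. M. Tsvelik, *Anisotropic spin-1/2 Heisenberg chain with open boundary conditions*, Phys. Rev. B **52** (1995), 3067.

[5] P. Dorey, D. Fioravanti, C. Rim and R. Tateo, *Integrable quantum field theory with boundaries: the exact g-function*, Nucl. Phys. B **696** (2004), 445.

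[6] S. Ekhammar, N. Gromov and P. Ryan, *Boundary overlaps from functional separation of variables*, arXiv:2312.11612.

[7] M. Gaudin, *Thermodynamics of the Heisenberg–Ising ring for Δ ≥ 1*, Phys. Rev. Lett. **26** (1971), 1301.

[8] F. Göhmann, M. Bortz and H. Frahm, *Surface free energy for systems with integrable boundary conditions*, J. Phys. A **38** (2005), 10879.

[9] F. Göhmann, S. Goomanee, K. K. Kozlowski and J. Suzuki, *Thermodynamics of the spin-1/2 Heisenberg–Ising chain at high temperatures: a rigorous approach*, arXiv:1811.12020.

[10] T. Gombor and B. Pozsgay, *On factorized overlaps: Algebraic Bethe Ansatz, twists, and Separation of Variables*, arXiv:2101.10354.

[11] A. G. Izergin, *Partition function of the six-vertex model in a finite volume*, Dokl. Akad. Nauk SSSR **297** (1987), 331.

[12] R. Jost and A. Pais, *On the scattering of a particle by a static potential*, Phys. Rev. **82** (1951), 840.

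[13] A. Klümper, *Thermodynamics of the anisotropic spin-1/2 Heisenberg chain and related quantum chains*, Z. Phys. B **91** (1993), 507.

[14] T. Koma, *Thermal Bethe-Ansatz method for the spin-1/2 XXZ Heisenberg chain*, Prog. Theor. Phys. **81** (1989), 783.

[15] I. Kostov, D. Serban and D.-L. Vu, *Boundary entropy of integrable perturbed $SU(2)_k$ WZNW*, arXiv:1906.01909.

[16] K. K. Kozlowski and B. Pozsgay, *Surface free energy of the open XXZ spin-1/2 chain*, arXiv:1201.5884.

[17] A. Kuniba, K. Sakai and J. Suzuki, *Continued fraction TBA and functional relations in XXZ model at root of unity*, Nucl. Phys. B **525** (1998), 597.

[18] B. Pozsgay, *On O(1) contributions to the free energy in Bethe Ansatz systems: the exact g-function*, JHEP **08** (2010), 090.

[19] B. Pozsgay and O. Rákos, *Exact boundary free energy of the open XXZ chain with arbitrary boundary conditions*, arXiv:1804.09992.

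[20] X. Qian, *Integrable boundary overlaps and Bethe norms in spin chains with broken U(1) symmetry*, arXiv:2612.27469.

[21] H. H. Schaefer, *Banach Lattices and Positive Operators*, Springer, 1974.

[22] E. K. Sklyanin, *Boundary conditions for integrable quantum systems*, J. Phys. A **21** (1988), 2375.

[23] P. Sun, Y. Qiao, J. Cao and W.-L. Yang, *Low-temperature scaling of boundary entropy in the gapless XXZ chain*, arXiv:2612.09622.

[24] M. Takahashi, *One-dimensional Heisenberg model at finite temperature*, Prog. Theor. Phys. **46** (1971), 401.

[25] M. Takahashi, *Simplification of thermodynamic Bethe-ansatz equations*, arXiv:cond-mat/0010486.

[26] M. Takahashi, M. Shiroishi and A. Klümper, *Equivalence of TBA and QTM*, arXiv:cond-mat/0102027.

[27] W. Tang, H.-H. Tu and L. Wang, *Continuous matrix product operator approach to finite temperature quantum states*, Phys. Rev. Lett. **125** (2020), 170604.

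[28] O. Tsuchiya, *Determinant formula for the six-vertex model with reflecting end*, J. Math. Phys. **39** (1998), 5946.

[29] F. Woynarovich, *On the normalization of the partition function of Bethe Ansatz systems*, Nucl. Phys. B **852** (2011), 269.

[30] C. N. Yang and C. P. Yang, *Thermodynamics of a one-dimensional system of bosons with repulsive delta-function interaction*, J. Math. Phys. **10** (1969), 1115.
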